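\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{enumerate}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\Db{\overline{\mathbb{D}}}
\def\Ocal{\mathcal{O}}
\def\Rcal{\mathcal{R}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\SU{\mathrm{SU}}
\def\Id{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Automorphism groups of domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated linear group is the full group of
holomorphic automorphisms of a complete hyperbolic pseudoconvex domain in
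$\C^2$. We also determine all the compact groups which are automorphism groups
of bounded domains in $\C^2$. In particular, every finite group, and every
one-dimensional compact Lie group, is the automorphism group of a strongly
pseudoconvex domain in $\C^2$ with real analytic boundary.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

By a theorem of Bedford and Dadok \cite{BD} and of Saerens and Zame \cite{SZ},
any compact Lie group is the group of holomorphic automorphisms of a bounded
strongly pseudoconvex domain in some $\C^N$. The number $N$ depends on the
group. This leaves the realization problem in a fixed dimension: given $n$,
which groups are automorphism groups of domains in $\C^n$? For $n=1$ there are
strong restrictions. For instance, a finite group acting on a plane domain is
isomorphic to a group of M\"obius transformations \cite{Ma}. The next case is
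$n=2$.

The class of realizable groups has been enlarged several times. Tumanov and
Shabat \cite{TS} realized all connected linear Lie groups by bounded domains,
and later some non-linear ones \cite{ST}, again in a dimension depending on the
group. Winkelmann realized all connected Lie groups by complete hyperbolic Stein
manifolds \cite{W2}, and all countable groups by Riemann surfaces \cite{W1}.
These are abstract manifolds, not domains. Fridman and Ma
\cite[Theorem 1.7]{FM} showed that a finite group of order $m$ is realized by a
dense set of bounded domains in $\C^n$ when $n\geq m$. In dimension two, much
is known about actions of tori \cite{BBD}, of $\SU(2)$ \cite{IK}, and of
three-dimensional groups \cite{Is}. As far as we know, it has not been
determined which groups of dimension $0$ or $1$ occur in $\C^2$.

We solve the problem in $\C^2$ for compact groups acting on bounded domains, and
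show that it has a positive answer for a large class of infinite discrete
groups. Here $\T$ is the circle group, and a group is {\em residually finite
solvable} if its homomorphisms to finite solvable groups separate its elements.

\begin{quote}
{\bf Main Theorem.} {\em
{\rm (I)} Let $G$ be a countable group with a residually finite solvable
subgroup of finite index, for instance a finitely generated linear group. Then
$G$ is the automorphism group of a complete hyperbolic pseudoconvex domain in
$\C^2$.

\smallskip
{\rm (II)} A compact Lie group $G$ is the automorphism group of a bounded domain
in $\C^2$ if and only if $\dim G\leq 1$, or $G\cong\T^2\rtimes F$ for a finite
subgroup $F$ of $\GL_2(\Z)$, or $G\cong \mathrm{U}(2)$. In the first two cases
the domain can be chosen strongly pseudoconvex with real analytic boundary. In
the third case it is never pseudoconvex.}
\end{quote}

Part (I) applies to every countable group that is virtually residually a finite
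$p$-group for some prime $p$. Finitely generated linear groups over any field
have this property \cite[Theorem 4.7]{We}, and so do mapping class groups
\cite{Pa} and fundamental groups of compact $3$-manifolds \cite{AF}. Thus all
the groups $\mathrm{SL}_m(\Z)$ occur in the same dimension two.

The domains are found inside a product $\Sigma\times\C$, where $\Sigma$ is a
Galois covering of a punctured disc. The difficulty is to embed this product in
$\C^2$, since it is not known whether every open Riemann surface embeds there.
We approach $\Sigma$ by a tower of finite coverings. The first one can be
embedded once further punctures are made, and all the others are cyclic. Each
floor of the tower is a closed curve in the tube over the previous floor, and
the Runge tube technique of Forstneri\v{c} and Wold \cite{FW} turns it into the
core of a new tube. The resulting embeddings converge to an embedding of
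$\Sigma\times\C$ (see Theorem \ref{th:main}).

Part (I) does not cover all countable groups, and its domains are unbounded. We
do not know whether these two limitations can be removed. By \cite{FW} and the
argument of Section \ref{sec:theorem}, a countable group not realized by a
domain in $\C^2$ would disprove the conjecture that all open Riemann surfaces
embed properly in $\C^2$.

\section{Preliminaries}\label{sec:prelim}

We write $\Db(R)=\{v\in\C\;|\;|v|\leq R\}$. Riemann surfaces and domains are
connected. For a complex manifold $X$, we denote by $\Ocal(X)$ its algebra of
holomorphic functions, and by $\Aut(X)$ its group of holomorphic automorphisms
with the compact-open topology. If $X$ is a bounded domain, then $\Aut(X)$ is a
Lie group by H.~Cartan's theorem. We refer to \cite{Fo} for the standard facts
on Stein manifolds. In particular, line bundles on an open Riemann surface $S$
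are holomorphically trivial, and a compact set $K\subset S$ is
$\Ocal(S)$-convex if and only if $S-K$ has no relatively compact components.

\begin{remark}\label{re:disc}
We fix distinct numbers $b_1,b_2\in\C-\{0,1\}$ such that the identity is the
only M\"obius transformation preserving $\{\infty,0,1,b_1,b_2\}$; a generic
pair will do. Put $A(\lambda)=\{\infty,0,1,b_1,\lambda\}$. From now on $\Delta$
is an open disc centered at $b_2$, not containing $0,1,b_1$, and so small that
any M\"obius transformation carrying $A(\lambda)$ onto $A(\lambda')$, with
$\lambda,\lambda'\in\Delta$, is the identity.
\end{remark}

Such a disc exists. Indeed, a transformation which respects the order of the
five points fixes $\infty,0,1$. A sequence of transformations inducing one and
the same nontrivial permutation, with $\lambda,\lambda'\to b_2$, would converge
to a nontrivial symmetry of $A(b_2)$.

\begin{definition}\label{def:adm}
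A countable group $G$ is said to be admissible if it has subgroups
$G_1\supset G_2\supset\cdots$ such that
\begin{itemize}
\item $G_1$ has finite index in $G$,
\item $G_{k+1}$ is normal in $G_k$ and $G_k/G_{k+1}$ is finite cyclic (possibly
trivial) for all $k\in\N$, and
\item $\bigcap_k G_k=\{1\}$.
\end{itemize}
\end{definition}

Finite groups are admissible, and so are the groups in part (I) of Main Theorem.
To see the latter, take a decreasing sequence of normal subgroups of the finite
index subgroup, with finite solvable quotients and trivial intersection, and
refine it.

\begin{definition}
Let $X$ be a Stein surface. An injective holomorphic map $\Psi:X\to\C^2$ is a
Runge embedding if polynomials are dense in $\Ocal(\Psi(X))$.
\end{definition}

A Runge embedding takes compact $\Ocal(X)$-convex sets to polynomially convex
sets. We will use the following standard fact twice.

\begin{lemma}\label{lem:limit}
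Let $L_1\subset L_2\subset\cdots$ be compact sets whose interiors exhaust a
connected Stein surface $X$. Let $\theta_j$ be an injective holomorphic map from
a neighborhood of $L_j$ to $\C^2$. Assume that $\{\theta_j\}$ converges locally
uniformly to a map $\theta$ whose Jacobian does not vanish identically. Then
$\theta$ is injective. If all the sets $\theta_j(L_j)$ are polynomially convex,
then $\theta$ is a Runge embedding.
\end{lemma}

\begin{proof}
By Hurwitz's theorem the Jacobian of $\theta$ has no zeros. If
$\theta(x)=\theta(y)$ with $x\neq y$, then for large $j$ this value is taken by
$\theta_j$ both near $x$ and near $y$, which is impossible. Now let
$f\in\Ocal(\theta(X))$ and let $C\subset\theta(X)$ be compact. For large $j$ we
have $C\subset\theta_j(L_j)$, and $f\circ\theta\circ\theta_j^{-1}\to f$
uniformly on $C$. The Oka--Weil theorem on $\theta_j(L_j)$ gives the last
assertion.
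\end{proof}

Let $S$ be an open Riemann surface, and let $L=K\times\Db(R)$, where
$K\subset S$ is compact, $\Ocal(S)$-convex and possibly empty. An injective
holomorphic map $\theta$ from a neighborhood of $(S\times\{0\})\cup L$ to $\C^2$
will be called {\em $L$-convex} if $\theta(L)$ is polynomially convex and
$\theta(S\times\{0\})$ is exhausted by polynomially convex compact sets.

\begin{theorem}[Forstneri\v{c} and Wold \cite{FW}]\label{th:FW}
Any $L$-convex map can be uniformly approximated on $L$ by Runge embeddings
$S\times\C\to\C^2$.
\end{theorem}

More precisely, \cite[Lemma 2.1]{FW}, which rests on Anders\'en--Lempert theory
\cite{AL}, says that an $L$-convex map is a uniform limit on $L$ of $L'$-convex
maps for any larger set $L'$ of the same form. Theorem \ref{th:FW} follows by
applying this along an exhaustion of $S\times\C$ and using Lemma
\ref{lem:limit}, as in the proof of \cite[Theorem 1.1]{FW}.

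Finally, we need three results on a bounded strongly pseudoconvex domain
$D\subset\C^2$ with smooth boundary. Automorphisms of $D$ extend to
diffeomorphisms of $\overline D$ \cite{Fe}. If $D$ is not biholomorphic to the
ball, then $\Aut(D)$ is compact \cite{Wo,Ro}. In that case, $\Aut(D')$ is
isomorphic to a subgroup of $\Aut(D)$ for every domain $D'$ close enough to $D$
in the $\mathcal{C}^\infty$ topology \cite{GK}.

\section{Main Lemma}\label{sec:lemma}

The next lemma passes from the tube over a Riemann surface $S$ to the tube over
a surface $S'$ spread over $S$. What matters for us is that the old embedding is
almost kept on any compact part of $S'$ which lies over $S$ in a single sheet.
The other sheets are first moved far away along the fibers.

\begin{lemma}\label{lem:main}
Let $\pi:S'\to S$ be a holomorphic immersion between open Riemann surfaces, and
let $u\in\Ocal(S')$ be such that $(\pi,u):S'\to S\times\C$ is a proper
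embedding. Let $\Psi:S\times\C\to\C^2$ be a Runge embedding. Let $K\subset S'$
be a compact set, possibly empty, such that $\pi|_K$ is injective and $\pi(K)$
is $\Ocal(S)$-convex.

Then, for any $R>0$ and $\xi>0$, there is a map $\hat\Psi:S'\times\C\to\C^2$
such that
\begin{enumerate}[{\rm ({L}.1)}]
\item $\hat\Psi$ is a Runge embedding, and
\item $\|\hat\Psi(a,v)-\Psi(\pi(a),v)\|<\xi$ for all $(a,v)\in K\times\Db(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The immersion $\pi$ is injective near $K$. Let $\sigma$ be its inverse, defined
near $\pi(K)$. If $f$ is holomorphic near $\pi(K)$ and $r\geq0$, then Runge's
theorem shows that
\begin{equation}\label{eq:graph}
\{(x,w)\;|\;x\in\pi(K),\ |w-f(x)|\leq r\}\quad
\text{is $\Ocal(S\times\C)$-convex.}
\end{equation}
Taking $f=u\circ\sigma$ and $r=0$, we see that $K$ is $\Ocal(S')$-convex. Set
$L=K\times\Db(R)$.

There is a positive lower bound for $|u(a)-u(a')|$ when $a\in K$, $a'\neq a$ and
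$\pi(a')=\pi(a)$. Otherwise, since $(\pi,u)$ is proper and injective, a sequence
of such pairs would converge to a pair $(a_0,a_0)$, contradicting that $\pi$ is
injective near $a_0$. So we can choose $t>0$ with
\begin{equation}\label{eq:sheets}
t\,|u(a)-u(a')|>R\quad\text{for all such pairs.}
\end{equation}
Given $\eta>0$, Runge's theorem provides $p\in\Ocal(S)$ with
$|p-t\,u\circ\sigma|<\eta$ on $\pi(K)$. Define
\[
\theta_0:S'\times\C\to S\times\C,\qquad
\theta_0(a,v)=\big(\pi(a),\;t\,u(a)-p(\pi(a))+v\big).
\]
This is a local biholomorphism, and it has the following properties.
\begin{enumerate}[{\rm ({a}.1)}]
\item $\theta_0$ embeds $S'\times\{0\}$ as a closed curve in $S\times\C$.
\item $\theta_0(L)$ is $\Ocal(S\times\C)$-convex, by \eqref{eq:graph}.
\item $\theta_0$ is injective on $E:=(S'\times\{0\})\cup L$.
\item On $L$, the map $\theta_0$ differs from $\pi\times\Id$ by less than $\eta$
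in the second coordinate.
\end{enumerate}
To check (a.3), note that $\theta_0$ is injective on each of the sets
$S'\times\{0\}$ and $L$. If $\theta_0(a,v)=\theta_0(a',0)$ with $(a,v)\in L$,
then $\pi(a)=\pi(a')$ and $t|u(a)-u(a')|=|v|\leq R$. Hence $a=a'$ by
\eqref{eq:sheets}, and $v=0$.

The restriction of $\theta_0$ to the closed set $E$ is injective and proper.
Being a local homeomorphism, $\theta_0$ is therefore injective on a neighborhood
of $E$. As $\Psi$ is a Runge embedding, (a.1) and (a.2) show that
$\Psi\circ\theta_0$ is $L$-convex. By (a.4), it is within $\xi/2$ of
$\Psi\circ(\pi\times\Id)$ on $L$ if $\eta$ is small. Theorem \ref{th:FW} now
gives $\hat\Psi$.
\end{proof}

\section{Main Theorem}\label{sec:theorem}

All our domains with automorphism group of dimension at most one come from the
following result.

\begin{theorem}\label{th:main}
Let $Z_0$ be a closed discrete subset of $\Delta$, and let
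$z:\Sigma'\to\Delta-Z_0$ be a connected Galois covering whose deck group $G$ is
admissible.

Then there is a closed discrete subset $Z$ of $\Delta$, containing $Z_0$, such
that the Riemann surface $\Sigma:=z^{-1}(\Delta-Z)$ has the following property:
$\Sigma\times\C$ is biholomorphic to a domain in $\C^2$.
\end{theorem}

\begin{proof}
Let $\{G_k\}_{k\in\N}$ be as in Definition \ref{def:adm}. The finite covering
$\Sigma'/G_1\to\Delta-Z_0$ extends to a finite branched covering $S\to\Delta$,
where $S$ is an open Riemann surface. Choose $u_0\in\Ocal(S)$ injective on one
unbranched fiber. Its discriminant $\prod_{i\neq j}(u_0(a_i)-u_0(a_j))$, where
the $a_i$ run over a fiber, is a holomorphic function on $\Delta$ which is not
identically zero. Let $Z$ be the union of its zero set and $Z_0$.

The surface $\Sigma$ is connected, and it is a Galois covering of
$\Sigma_0:=\Delta-Z$ with deck group $G$. For $k\geq1$ set
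$\Sigma_k:=\Sigma/G_k$. Let $p_k:\Sigma\to\Sigma_k$ and
$\pi_k:\Sigma_{k+1}\to\Sigma_k$ be the projections.

For every $k\geq0$ there is $u_k\in\Ocal(\Sigma_{k+1})$ such that
\begin{equation}\label{eq:uk}
(\pi_k,u_k):\Sigma_{k+1}\to\Sigma_k\times\C\quad\text{is a proper embedding.}
\end{equation}
Since $\pi_k$ is a finite covering, it suffices that $u_k$ be injective on each
fiber. For $k=0$ this holds by the choice of $Z$. For $k\geq1$, the deck group
of $\pi_k$ is generated by an element $\tau$ of finite order $m$. Put
$\zeta=e^{2\pi i/m}$. The quotient of $\Sigma_{k+1}\times\C$ by
$(a,v)\mapsto(\tau a,\zeta v)$ is a line bundle on $\Sigma_k$, hence trivial. A
section without zeros is a function $u_k:\Sigma_{k+1}\to\C^*$ with
$u_k\circ\tau=\zeta u_k$, and it separates the points of each fiber. (This is
the classical description of cyclic coverings by Weierstrass polynomials, see
\cite{Ha}.)

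\begin{claim}\label{cl:convex}
Let $K\subset\Sigma$ be a smoothly bounded $\Ocal(\Sigma)$-convex compact
region. For all large $k$, the map $p_k$ is injective near $K$ and $p_k(K)$ is
$\Ocal(\Sigma_k)$-convex.
\end{claim}

\begin{proof}
Let $C\subset\Sigma_0$ be an $\Ocal(\Sigma_0)$-convex compact set containing
$z(K)$. Fix a complete metric on $\Sigma_0$ and lift it to $\Sigma$. There is
$\ell>0$ such that every point of $C$ is joined to $\Sigma_0-C$ by a path of
length less than $\ell$. A component of $\Sigma-K$ is not relatively compact, so
it contains a point at distance greater than $\ell$ from $K$. Lifting one of
these paths if necessary, we find in that component a point which does not lie
over $C$. Thus, for each boundary curve of $K$, we can choose a path which starts
on that curve, otherwise lies in $\Sigma-K$, and ends outside $z^{-1}(C)$.

Let $K'$ be a compact neighborhood of the union of $K$ and these finitely many
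paths. Only finitely many $g\in G$ satisfy $gK'\cap K'\neq\emptyset$. Since
$\bigcap_kG_k=\{1\}$, the map $p_k$ is injective on $K'$ for large $k$. Every
component of $\Sigma_k-p_k(K)$ is then adjacent to a boundary curve of $p_k(K)$,
so it contains the endpoint of the image of the corresponding path. That point
does not lie over $C$, whereas the $\Ocal(\Sigma_k)$-hull of $p_k(K)$ does.
Hence no component is relatively compact.
\end{proof}

Take an exhaustion $\{K_j\}_{j\in\N}$ of $\Sigma$ by regions as in Claim
\ref{cl:convex}. Choose integers $1\leq k_1<k_2<\cdots$ such that the claim holds
for $K_j$ whenever $k\geq k_j$. For $k\geq k_1$, let $j(k)$ be the largest $j$
with $k_j\leq k$, and put $L_k:=K_{j(k)}\times\Db(j(k))$. These sets exhaust
$\Sigma\times\C$.

We now construct maps $\Psi_k:\Sigma_k\times\C\to\C^2$ such that, writing
$\theta_k:=\Psi_k\circ(p_k\times\Id)$,
\begin{enumerate}[{\rm (A{$_k$})}]
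\item $\Psi_k$ is a Runge embedding, $k\geq0$, and
\item $\|\theta_{k+1}-\theta_k\|<\epsilon_k$ on $L_k$, $k\geq k_1$.
\end{enumerate}
Here the numbers $\epsilon_k\in(0,2^{-k})$ may be chosen as small as we please,
once $\Psi_k$ is known.

Let $h\in\Ocal(\Delta)$ have zero set $Z$. The graph of $1/h$ embeds $\Sigma_0$
properly in $\Delta\times\C$, and the inclusion $\Delta\times\C\subset\C^2$ is a
Runge embedding. So Lemma \ref{lem:main}, with $K=\emptyset$, provides $\Psi_0$.
Assume that $\Psi_k$ has been constructed, and apply Lemma \ref{lem:main} to
$\pi_k$, $u_k$ and $\Psi_k$, see \eqref{eq:uk}. If $k<k_1$ we take $K=\emptyset$.
If $k\geq k_1$ we take
\[
K=p_{k+1}(K_{j(k)}),\qquad R=j(k),\qquad \xi=\epsilon_k,
\]
which is allowed by Claim \ref{cl:convex}. The map given by the lemma is
$\Psi_{k+1}$. Properties (A$_{k+1}$) and (B$_k$) are (L.1) and (L.2).

By (B$_k$), the maps $\theta_k$ converge locally uniformly to a holomorphic map
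$\theta:\Sigma\times\C\to\C^2$. Fix an interior point of $L_{k_1}$. By the Cauchy
estimates, the Jacobian of $\theta$ is nonzero at this point if the $\epsilon_k$
are small enough. Each $\theta_k$ is injective near $L_k$, by (A$_k$) and Claim
\ref{cl:convex}. Hence $\theta$ is injective by Lemma \ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Main Theorem, part {\rm (I)}]
Let $Z_0\subset\Delta$ be an infinite closed discrete set. The group
$\pi_1(\Delta-Z_0)$ is free of infinite rank, so it maps onto $G$. Apply Theorem
\ref{th:main} to the corresponding covering, and set
\[
D:=\{(a,w)\in\Sigma\times\C\;|\;w\notin A(z(a))\},
\]
see Remark \ref{re:disc}. This is the complement of a closed hypersurface in a
connected Stein manifold. So $D$ is biholomorphic to a pseudoconvex domain in
$\C^2$. The map $(a,w)\mapsto(a,w,w/b_1,w/z(a))$ embeds $D$ as a closed
submanifold of $\Sigma\times(\C-\{0,1\})^3$, and therefore $D$ is complete
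hyperbolic. The group $G$ acts on $D$ by $g(a,w)=(ga,w)$.

Let $\varphi=(\varphi_1,\varphi_2)\in\Aut(D)$. The fiber $D_a$ of $D$ over
$a\in\Sigma$ is a sphere with five punctures, so the bounded function
$z\circ\varphi_1$ is constant on it. The fibers of $z$ being discrete,
$\varphi_1$ is constant on $D_a$. The same applies to $\varphi^{-1}$. Thus
$\varphi$ covers some $\sigma\in\Aut(\Sigma)$ and maps $D_a$ biholomorphically
onto $D_{\sigma(a)}$. This map is a M\"obius transformation carrying $A(z(a))$
onto $A(z(\sigma(a)))$, so it is the identity by Remark \ref{re:disc}. It
follows that $\varphi_2(a,w)=w$ and $z\circ\sigma=z$. Hence $\sigma$ is a deck
transformation, and $\varphi\in G$.
\end{proof}

\section{Compact groups}\label{sec:compact}

We begin with the restrictions in part (II). They are close to results in
\cite{BBD,IK}; we include a direct proof.

\begin{proposition}\label{pro:nec}
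Let $D\subset\C^2$ be a bounded domain such that $G=\Aut(D)$ is compact.
\begin{enumerate}[{\rm (i)}]
\item If $\dim G=2$, then $G\cong\T^2\rtimes F$ for a finite subgroup $F$ of
$\GL_2(\Z)$.
\item If $\dim G\geq3$, then $D$ is biholomorphic to a shell
$\{r<\|x\|<1\}$ with $0\leq r<1$. In particular $G\cong\mathrm{U}(2)$ and $D$ is
not pseudoconvex.
\end{enumerate}
\end{proposition}

\begin{proof}
The orbits of a torus in $G$ are totally real. Otherwise two of its generating
vector fields would satisfy $V=iW\neq0$ at a point $x$, hence along the orbit of
$x$. Then $s+it\mapsto\exp(sW+tV)x$ would be a bounded nonconstant entire curve.
Since an effective torus action is free on a dense open set, tori in $G$ have
dimension at most two.

(i) The identity component of $G$ is $\T^2$. A $\T^2$-invariant meromorphic
function is constant, because a totally real surface is a set of uniqueness. Say
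that a nonzero meromorphic function $f$ has weight $\chi\in\Z^2$ if
$f\circ t=t^\chi f$ for all $t\in\T^2$. By Fourier expansion, the holomorphic
functions having a weight span a dense subspace of $\Ocal(D)$. As the action is
effective, their weights generate $\Z^2$. So there are meromorphic functions
$m_1,m_2$ of weights $(1,0)$ and $(0,1)$, and every function having a weight is a
constant times a monomial in $m=(m_1,m_2)$.

Each $g\in G$ normalizes $\T^2$. Hence $m\circ g=\Phi_g\circ m$ for a unique
monomial map $\Phi_g\in(\C^*)^2\rtimes\GL_2(\Z)$. The homomorphism
$g\mapsto\Phi_g$ is injective, by the density just mentioned, and it is the
identity on $\T^2$. The finite group $G/\T^2$ acts affinely on
$(\C^*)^2/\T^2=\R^2$, so it has a fixed point. After multiplying $m_1$ and $m_2$
by constants, this point is the origin. Then
$\T^2\subset\Phi(G)\subset\T^2\rtimes\GL_2(\Z)$, which proves (i).

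(ii) The identity component of $G$ is not abelian, so $\SU(2)$ acts on $D$ with
finite kernel. A holomorphic action of $\SU(2)$ on an open subset of $\C^2$ has
no two-dimensional orbits. Indeed, such an orbit would be a sphere or a projective
plane. It is not a complex curve, so by homogeneity it is totally real, and its
normal and tangent bundles are isomorphic. Its self-intersection number (taken
modulo $2$ for the projective plane) would then be nonzero, which is impossible
in $\R^4$.

Thus there is a three-dimensional orbit $Y\subset D$. It bounds a bounded domain
$\Omega\subset\C^2$. By Hartogs' theorem, each $g\in\SU(2)$ extends from a
neighborhood of $Y$ to $\Omega$. Since $g|_Y$ is an orientation preserving
diffeomorphism of $Y$, the argument principle shows that the extension is an
automorphism of $\Omega$. The set $D\cap\Omega$ is connected, because every
component of $D-Y$ contains one side of a collar of $Y$. So the action extends to
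the bounded domain $D':=D\cup\Omega$.

The invariant function $x\mapsto\int_{\SU(2)}\|gx\|^2\,dg$ is strictly
plurisubharmonic and constant on $Y$. Its minimum on $\overline\Omega$ is
therefore attained at some $x_0\in\Omega$. The orbit of $x_0$ consists of minimum
points, so it is totally real, and hence $x_0$ is a fixed point. By Cartan's
uniqueness theorem, the isotropy representation at any fixed point is nontrivial.
It is thus the standard one, and fixed points are isolated. The map
\[
\Lambda:D'\to\C^2,\qquad
\Lambda(x)=\int_{\SU(2)}(dg_{x_0})^{-1}(gx-x_0)\,dg,
\]
is holomorphic and equivariant, and $d\Lambda_{x_0}=\Id$. If its Jacobian had
zeros, they would form an invariant complex curve. There is no such curve, since
all orbits other than the isolated fixed points have dimension three. So
$\Lambda$ is a local biholomorphism.

Each three-dimensional orbit covers a sphere under $\Lambda$, so it is mapped
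injectively. Consequently the orbit space of $D'$ is a connected one-dimensional
manifold with boundary, on which $\|\Lambda\|$ is locally injective, hence
injective. It follows that $\Lambda$ is injective and that $\Lambda(D)$ is a ball
or a shell. Its outer radius is finite by the theorems of Hartogs and Liouville.
The ball is excluded because $G$ is compact. An automorphism of a shell extends
to the outer ball and preserves the inner closed ball, so it is unitary.
\end{proof}

\begin{proof}[Proof of Main Theorem, part {\rm (II)}]
By Proposition \ref{pro:nec}, and since $\mathrm{U}(2)$ is the automorphism
group of a shell, it remains to construct strongly pseudoconvex domains for the
groups of dimension at most two in the statement.

Assume first that $\dim G\leq1$, and let $F$ be the finite group of components of
$G$. Choose a finite set $Z_0\subset\Delta$ with at least two points, and a
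homomorphism $\vartheta:\pi_1(\Delta-Z_0)\to G$ whose composition with $G\to F$
is onto. Apply Theorem \ref{th:main} to the corresponding covering with deck
group $F$, and regard $\Sigma\times\C$ as a domain in $\C^2$. The group $F$ acts
freely on $\Sigma$, and $\pi_1(\Sigma)$ is not abelian.

Lift to $\Sigma$ a real analytic strictly subharmonic exhaustion function of
$\Delta-Z$, and subtract a large regular value. This gives an $F$-invariant
function $\rho$ such that a component $M$ of $\{\rho<0\}$ is $F$-invariant and
has non-abelian fundamental group. The double of $M$ has genus at least two, so
$\Aut(M)$ is finite.

\smallskip
\noindent$\bullet$ {\bf Case 1.} Assume $\dim G=0$, so that $G=F$ acts freely on
$X:=\Sigma\times\C\subset\C^2$. The domain
\[
D_0:=\{(a,v)\in M\times\C\;|\;r_0(a,v):=|v|^2+\rho(a)<0\}
\]
is $G$-invariant and strongly pseudoconvex, has connected boundary, and is not
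simply connected. We remove its extra symmetries by a count of jets which goes
back to Poincar\'e; compare \cite{BSW,BD,SZ}.

Let $\Rcal$ be the Fr\'echet space of smooth real $G$-invariant functions on $X$.
Consider triples $(y,P,h)$, where $y\in X$, $P:\C^2\to\C^2$ is a holomorphic
polynomial map of degree at most $10$ with $P(y)\in X$, and $h$ is a real
polynomial of degree at most $9$ on $\R^4$. Call such a triple a {\em match} for
$r\in\Rcal$ if the $10$-jet of $r-h\cdot(r\circ P)$ at $y$ is zero.

\begin{claim}\label{cl:generic}
For $r$ in a residual subset of $\Rcal$, every match satisfies $P(y)\in Gy$.
\end{claim}

\begin{proof}
The set $\{(x,y)\in X^2\;|\;x\notin Gy\}$ is a countable union of products
$B_1\times B_2$ of closed balls such that the sets $gB_2$, $g\in G$, are disjoint
from each other and from $B_1$. Fix one such product and a number $k$. The
functions having a match with $P(y)\in B_1$, $y\in B_2$, and with the
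coefficients of $P$ and $h$ bounded by $k$, form a closed subset of $\Rcal$. It
suffices to show that it has no interior points.

Let $r\in\Rcal$. Take a cut-off function $\chi$, equal to $1$ near $B_2$, such
that the $G$-translates of its support are disjoint from each other and from
$B_1$. For a real polynomial $Q$ of degree at most $10$, put
\[
r_Q:=r+\sum_{g\in G}(\chi Q)\circ g.
\]
Then $r_Q=r$ near $B_1$ and $r_Q=r+Q$ near $B_2$. If $r_Q$ has a match as above,
then $Q$ is the Taylor polynomial of degree $10$ of $h\cdot(r\circ P)-r$ at $y$.
This polynomial is a smooth function of $(y,P,h)$, which ranges over a manifold
of real dimension
\[
4+4\binom{12}{2}+\binom{13}{4}=983.
\]
The polynomials $Q$ form a space of dimension $\binom{14}{4}=1001$. So $r_Q$ has
no such match for almost every $Q$, and in particular for arbitrarily small $Q$.
\end{proof}

Take $r$ as in the claim and close to $r_0$. Let $D_r$ be the component of
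$\{r<0\}$ which is a small perturbation of $D_0$. Any $\varphi\in\Aut(D_r)$
extends smoothly to $\overline{D_r}$, and there $r=h\cdot(r\circ\varphi)$ for a
smooth function $h$. At a point $y\in\partial D_r$ the Taylor polynomials of
$\varphi$ are holomorphic, and $r\circ\varphi$ vanishes. So the $10$-jet of
$\varphi$ and the $9$-jet of $h$ form a match, and $\varphi(y)\in Gy$. Since
$\partial D_r$ is connected and $G$ acts freely, $\varphi$ agrees with a single
element of $G$ on $\partial D_r$, hence on $D_r$. Thus $\Aut(D_r)=G$.

Finally, approximate $r$ near $\overline{D_r}$ by a real polynomial and average
over $G$. We obtain a $G$-invariant strongly pseudoconvex domain $D$ with real
analytic boundary, as close to $D_r$ as we wish. By \cite{GK}, $\Aut(D)$ is
isomorphic to a subgroup of $G$. Therefore $\Aut(D)=G$.

\smallskip
\noindent$\bullet$ {\bf Case 2.} Assume $\dim G=1$. The identity component of $G$
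is $\T$, and $gtg^{-1}=t^{\varepsilon(g)}$ for a character
$\varepsilon:G\to\{\pm1\}$ which factors through $F$. Let $G^c=\R\rtimes G$,
where $G$ acts on $\R$ through $\varepsilon$, and write its elements as $e^sg$.
This is a complex Lie group with identity component $\C^*$.

Let $U$ be the universal covering of $\Delta-Z_0$, and divide $G^c\times U$ by
the action $\gamma\cdot(x,y)=(x\,\vartheta(\gamma)^{-1},\gamma y)$ of the
fundamental group. Let $N$ be the part of the quotient lying over $\Delta-Z$. The
group $G^c$ acts freely and holomorphically on $N$ from the left, and
$N/\C^*=\Sigma$. As line bundles on $\Sigma$ are trivial, we may identify $N$
with $\Sigma\times\C^*\subset\C^2$. The coordinate $s$ descends to a
pluriharmonic function on $N$ which satisfies
\[
s\circ g=\varepsilon(g)\,s\quad(g\in G),\qquad s(a,v)=\log|v|+h(a),
\]
where $h$ is harmonic on $\Sigma$.

We choose two functions on $\Sigma$ with the following properties.
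\begin{enumerate}[{\rm ({b}.1)}]
\item The only elements of $\Aut(M)$ preserving $\rho$ are those of $F$.
\item $\beta$ is real analytic and not harmonic on $M$, and
$\beta\circ g=\varepsilon(g)\beta$ for all $g\in F$.
\end{enumerate}
For (b.1), pick $a_0\in M$ with trivial stabilizer in the finite group $\Aut(M)$.
Let $q$ be the lift of a real polynomial on $\Delta$ which equals $1$ at $a_0$
and $0$ at the points of $\Aut(M)a_0-Fa_0$. Replace $\rho$ by $(1+\delta q)\rho$
with $\delta>0$ small. This keeps $M$, keeps strict subharmonicity near
$\overline M$, and makes $\rho(a_0)$ differ from the values of $\rho$ at those
points. For (b.2), take $f\in\Ocal(\Sigma)$ whose differential vanishes at every
point of $Fa_0$ except $a_0$, and let $\beta$ be a small positive multiple of
$\sum_{g\in F}\varepsilon(g)|f\circ g|^2$.

The function $s^2+\rho$ is strictly plurisubharmonic over a neighborhood of
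$\overline M$. Hence, for $\beta$ small,
\[
D:=\{(a,v)\in M\times\C^*\;|\;(s(a,v)-\beta(a))^2+\rho(a)<0\}
\]
is a bounded strongly pseudoconvex domain with real analytic boundary. It is
$G$-invariant and not simply connected. So $\Aut(D)$ is compact and, by
Proposition \ref{pro:nec}, its identity component is a torus containing $\T$.
The fiber of $D$ over $a\in M$ is an annulus with core circle $\{s=\beta(a)\}$,
and its modulus determines $\rho(a)$.

An automorphism preserving every fiber belongs to $\T$. Indeed, it has the form
$(a,v)\mapsto(a,\lambda(a)v^{\pm1})$ with $\lambda$ holomorphic and without
zeros, and it preserves the core circles. With the sign $+$ we get $|\lambda|=1$,
so $\lambda$ is constant. With the sign $-$ we get $2\beta=\log|\lambda|+2h$,
contradicting (b.2).

An automorphism which normalizes $\T$ preserves the algebra of $\T$-invariant
holomorphic functions, which is $\Ocal(M)$. It therefore permutes the fibers and
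induces an element of $\Aut(M)$. Since $\Aut(M)$ is finite, the identity
component of $\Aut(D)$ preserves every fiber, so it equals $\T$. Thus every
$\varphi\in\Aut(D)$ normalizes $\T$ and induces some $\sigma\in\Aut(M)$.
Comparing moduli gives $\rho\circ\sigma=\rho$, and so $\sigma\in F$ by (b.1).
After composing $\varphi$ with an element of $G$, it preserves every fiber. Hence
$\Aut(D)=G$.

\smallskip
\noindent$\bullet$ {\bf Case 3.} Assume $G=\T^2\rtimes F$ with
$F\subset\GL_2(\Z)$ finite. Give $\R^2$ an $F$-invariant scalar product, and let
$F'\supset F$ be the finite group of its isometries lying in $\GL_2(\Z)$. Choose
a free orbit of $F'$ on the unit circle, and a real trigonometric polynomial $q$,
with no harmonics of order one, which vanishes at all the points of this orbit
but one. The stabilizer of $p:=\sum_{g\in F}q\circ g$ in $F'$ is then $F$.

For small $\delta>0$, the function $1+\delta p$ is the support function of a
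convex domain $\omega\subset\R^2$ with real analytic, positively curved boundary.
Its Steiner point is the origin. Consider an affine map $x\mapsto Ax+b$, with
$A\in\GL_2(\Z)$, which preserves $\omega$. As $\omega$ is close to the unit disc,
$A$ is close to an isometry, and so $A\in F'$ when $\delta$ is small. The map is
then an isometry, so it fixes the Steiner point and preserves $p$. Thus $b=0$ and
$A\in F$.

The Reinhardt domain
\[
D:=\{(x_1,x_2)\in(\C^*)^2\;|\;(\log|x_1|,\log|x_2|)\in\omega\}
\]
is bounded and strongly pseudoconvex with real analytic boundary, and it is not
simply connected. So $\Aut(D)$ is compact, with identity component $\T^2$ by
Proposition \ref{pro:nec}. The proof of Proposition \ref{pro:nec}(i), with
$m=(x_1,x_2)$, shows that all its elements are monomial maps. By the choice of
$\omega$, we conclude that $\Aut(D)=\T^2\rtimes F$.
\end{proof}

\begin{thebibliography}{BSW}

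\bibitem[AL]{AL} E.~Anders\'en and L.~Lempert, {\em On the group of holomorphic
automorphisms of $\C^n$}, Invent. Math. {\bf 110} (1992), 371--388.

\bibitem[AF]{AF} M.~Aschenbrenner and S.~Friedl, {\em $3$-manifold groups are
virtually residually $p$}, Mem. Amer. Math. Soc. {\bf 225} (2013), no. 1058.

\bibitem[BBD]{BBD} D.~E.~Barrett, E.~Bedford and J.~Dadok, {\em $T^n$-actions on
holomorphically separable complex manifolds}, Math. Z. {\bf 202} (1989), 65--82.

\bibitem[BD]{BD} E.~Bedford and J.~Dadok, {\em Bounded domains with prescribed
group of automorphisms}, Comment. Math. Helv. {\bf 62} (1987), 561--572.

\bibitem[BSW]{BSW} D.~Burns, S.~Shnider and R.~O.~Wells, {\em Deformations of
strictly pseudoconvex domains}, Invent. Math. {\bf 46} (1978), 237--253.

\bibitem[Fe]{Fe} C.~Fefferman, {\em The Bergman kernel and biholomorphic mappings
of pseudoconvex domains}, Invent. Math. {\bf 26} (1974), 1--65.

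\bibitem[Fo]{Fo} F.~Forstneri\v{c}, {\em Stein manifolds and holomorphic
mappings}, 2nd ed., Springer, 2017.

\bibitem[FW]{FW} F.~Forstneri\v{c} and E.~F.~Wold, {\em Runge tubes in Stein
manifolds with the density property}, Proc. Amer. Math. Soc. {\bf 148} (2020),
569--575; arXiv:1801.07645.

\bibitem[FM]{FM} B.~L.~Fridman and D.~Ma, {\em Perturbation of domains and
automorphism groups}, arXiv:math/0212005.

\bibitem[GK]{GK} R.~E.~Greene and S.~G.~Krantz, {\em The automorphism groups of
strongly pseudoconvex domains}, Math. Ann. {\bf 261} (1982), 425--446.

\bibitem[Ha]{Ha} V.~L.~Hansen, {\em Coverings defined by Weierstrass
polynomials}, J. Reine Angew. Math. {\bf 314} (1980), 29--39.

\bibitem[Is]{Is} A.~V.~Isaev, {\em Hyperbolic $2$-dimensional manifolds with
$3$-dimensional automorphism group}, Geom. Topol. {\bf 12} (2008), 643--711.

\bibitem[IK]{IK} A.~V.~Isaev and N.~G.~Kruzhilin, {\em Effective actions of
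$SU_n$ on complex $n$-dimensional manifolds}, Illinois J. Math. {\bf 48} (2004),
37--57.

\bibitem[Ma]{Ma} B.~Maskit, {\em The conformal group of a plane domain}, Amer. J.
Math. {\bf 90} (1968), 718--722.

\bibitem[Pa]{Pa} L.~Paris, {\em Residual $p$ properties of mapping class groups
and surface groups}, Trans. Amer. Math. Soc. {\bf 361} (2009), 2487--2507.

\bibitem[Ro]{Ro} J.-P.~Rosay, {\em Sur une caract\'erisation de la boule parmi
les domaines de $\C^n$ par son groupe d'automorphismes}, Ann. Inst. Fourier
{\bf 29} (1979), 91--97.

\bibitem[SZ]{SZ} R.~Saerens and W.~R.~Zame, {\em The isometry groups of manifolds
and the automorphism groups of domains}, Trans. Amer. Math. Soc. {\bf 301}
(1987), 413--429.

\bibitem[ST]{ST} G.~Shabat and A.~Tumanov, {\em Non-linear Lie groups that can be
realized as automorphism groups of bounded domains}, arXiv:2406.09600.

\bibitem[TS]{TS} A.~E.~Tumanov and G.~B.~Shabat, {\em Realization of linear Lie
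groups by biholomorphic automorphisms of bounded domains}, Funct. Anal. Appl.
{\bf 24} (1990), 255--257.

\bibitem[We]{We} B.~A.~F.~Wehrfritz, {\em Infinite linear groups}, Springer,
1973.

\bibitem[W1]{W1} J.~Winkelmann, {\em Realizing countable groups as automorphism
groups of Riemann surfaces}, Doc. Math. {\bf 6} (2001), 413--417.

\bibitem[W2]{W2} J.~Winkelmann, {\em Realizing connected Lie groups as
automorphism groups of complex manifolds}, Comment. Math. Helv. {\bf 79} (2004),
285--299.

\bibitem[Wo]{Wo} B.~Wong, {\em Characterization of the unit ball in $\C^n$ by its
automorphism group}, Invent. Math. {\bf 41} (1977), 253--257.

\end{thebibliography}

\end{document}
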